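# A short proof that $\bigwedge(\mathrm{Sym}^2\,\mathbf C^\infty)$ and $\bigwedge(\bigwedge^2\mathbf C^\infty)$ are noetherian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagpal, Sam and Snowden proved that the twisted skew-commutative algebras $\bigwedge(\mathrm{Sym}^2\,\mathbf C^\infty)$ and $\bigwedge(\bigwedge^2\mathbf C^\infty)$ are noetherian. Their proof uses the representation theory of the infinite periplectic Lie superalgebra. We give an elementary proof, by an induction in the style of Hilbert's basis theorem together with an exterior form of Cramer's rule. The same argument proves their theorem for the two symmetric algebras.

## 1. Introduction

Let $k$ be a field of characteristic zero, let $V$ have basis $e_1,e_2,\dots$, and let $\mathrm{GL}=\bigcup_n \mathrm{GL}_n(k)$. A *polynomial representation* is a direct sum of Schur modules $S_\lambda(V)$. Let $A$ be either of the exterior algebras

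$$\textstyle\bigwedge(\mathrm{Sym}^2V),\qquad \bigwedge(\bigwedge^2V).$$

An *$A$-module* is a polynomial representation $N$ with a left action of $A$ such that $g(am)=(ga)(gm)$ for $g\in \mathrm{GL}$. Submodules and ideals are $\mathrm{GL}$-stable unless we call them *ordinary*. A module is *finitely generated* if it is generated over $A$ by finitely many $\mathrm{GL}$-orbits. It is *noetherian* if all its submodules are finitely generated.

**Theorem.** *Every finitely generated $A$-module is noetherian.*

### Previous work

For $k=\mathbf C$ this is the main theorem of Nagpal, Sam and Snowden [NSS2, Theorem 1.1]. Miller and Wilson [MW] use it to prove secondary representation stability. The proof in [NSS2] follows the authors' earlier proof for the symmetric algebras [NSS1], and has three main stages.

1. The Serre quotient of the module category by the torsion modules is identified with a category of representations of the periplectic superalgebra $\mathfrak{pe}_\infty$.
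2. Serganova's results [Se] give finite length and finite injective resolutions in that category.
3. The quotient category is glued to the torsion category using the section functor and the finiteness of all Tor groups of finitely generated torsion modules. This finiteness rests, through [NSS1], on syzygy computations of Raicu and Weyman [RW].

Snowden [Sn] later developed the theory of such quotient categories for all finitely generated polynomial twisted commutative algebras. Laudone [La] showed that a Gröbner approach proposed in [NSS1] fails. I know of no previous proof of the Theorem other than that of [NSS2].

### What is new

The contribution is the proof, which needs none of these three stages and uses no homological algebra. Its only inputs are Hilbert's basis theorem and the classical facts about Schur functors in §2.

The key point is Lemma 3: in a torsion-free module, the generators of $A$ that involve one new basis vector satisfy no linear relation. As a result, a submodule of $A\otimes V^{\otimes d}$ with torsion-free quotient is controlled by a submodule of $(A\otimes V^{\otimes (d-1)})^{\oplus d}$, and we can induct on $d$.

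### Borrowed ideas

Lemma 2 is the elementary part of [NSS2], and the evaluation on a superspace in its proof comes from [NSS1, Proposition 2.4]. The last two paragraphs of the proof of Lemma 3 adapt [NSS1, Proposition 2.2]. We give both arguments in full.

The induction is modelled on the use of shift and derivative functors for FI-modules by Church, Ellenberg, Farb and Nagpal [CEFN, CE], Li [Li], and Gan and Li [GaLi]. The functor $D$ in §5 is the Schur derivative, used for algebras generated in degree one by Sam and Snowden [SS2] and Ganapathy [Ga]. For general versions of Cramer's rule over exterior algebras, see Eisenbud and Weyman [EW].

## 2. Notation and classical facts

Put $y_{ij}=e_ie_j$ and $\delta=0$ if $A=\bigwedge(\mathrm{Sym}^2V)$. Put $y_{ij}=e_i\wedge e_j$ and $\delta=1$ if $A=\bigwedge(\bigwedge^2V)$. Then $A$ is the exterior algebra on the generators $y_{ij}$ with $j\ge i+\delta$.

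A polynomial representation is graded, $N=\bigoplus_n N_n$, with $S_\lambda(V)$ in degree $|\lambda|$. Thus $y_{ij}$ has degree $2$. Ideals of $A$ are graded, and hence two-sided. The *rank* of a partition is the number of boxes on its main diagonal.

We use the following facts.

**(F1) Schur–Weyl duality** [Mac, Chapter I, Appendix A; SS1]. Every polynomial representation is, functorially, of the form $N=\bigoplus_n W_n\otimes_{\mathfrak S_n}V^{\otimes n}$, with $W_n$ a representation of $\mathfrak S_n$. Replacing $V$ by a vector space or super vector space $U$ defines $N(U)$. The functor $N\mapsto N(U)$ is exact and respects direct sums, tensor products and their symmetry.

A linear map $f:U\to U'$ induces $f_*:N(U)\to N(U')$, and we have $N=\bigcup_nN(k^n)$. If $N$ is an $A$-module, then $N(U)$ is an $A(U)$-module and $f_*(am)=f_*(a)f_*(m)$.

Since $k$ has characteristic zero, a subspace of $N$ is $\mathrm{GL}$-stable if and only if it is stable under $\mathfrak{gl}=\bigcup_n\mathfrak{gl}_n$.

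**(F2) Pieri's rule** [Mac, I.5]. The product $S_\lambda(V)\otimes V$ is the direct sum of the $S_\mu(V)$ with $\mu$ obtained from $\lambda$ by adding one box.

**(F3) The hook theorem** [BR, Theorem 3.20]. We have $S_\lambda(k^{r|r})\neq0$ if and only if $\lambda$ has rank at most $r$.

**(F4) Littlewood's formulas** [Mac, I.5, Example 9; I.8, Example 6]. In Frobenius notation,

$$\textstyle\bigwedge(\mathrm{Sym}^2V)=\displaystyle\bigoplus S_{(c_1+1,\dots,c_r+1\,|\,c_1,\dots,c_r)}(V),$$

$$\textstyle\bigwedge(\bigwedge^2V)=\displaystyle\bigoplus S_{(c_1,\dots,c_r\,|\,c_1+1,\dots,c_r+1)}(V).$$

Both sums run over all $r\ge0$ and $c_1>\dots>c_r\ge0$.

Since $S_\lambda(V)$ is a quotient of $V^{\otimes|\lambda|}$, every finitely generated $A$-module is a quotient of a finite direct sum of the modules

$$F^d=A\otimes V^{\otimes d}\qquad(d\ge0).$$

Noetherian modules are closed under finite direct sums and quotients. It therefore suffices to show that each $F^d$ is noetherian.

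We also note that **the product of a finitely generated ideal $I$ and a finitely generated module $L$ is finitely generated**. Indeed, write $I=AW$ and $L=AW'$ with $W,W'$ subrepresentations of finite length. Then $IL$ is generated by the image of $W\otimes W'$, which has finite length.

## 3. Torsion

Call an element $m$ of an $A$-module $N$ *torsion* if $Im=0$ for some nonzero ideal $I$. Call $N$ *torsion-free* if its only torsion element is $0$.

**Lemma 1.** *The torsion elements of $N$ form a submodule $T$. Each finitely generated submodule of $T$ is killed by a nonzero ideal, and $N/T$ is torsion-free.*

*Proof.* Let $I,J$ be nonzero ideals. After permuting indices, we can choose nonzero $a\in I$ and $b\in J$ involving disjoint sets of indices. Then $ab\neq0$, so $0\neq IJ\subseteq I\cap J$. Hence the submodules $\{m:Im=0\}$, for $I\neq0$, form a directed family with union $T$. This proves the first two assertions.

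Suppose $Im\subseteq T$ with $I\neq0$. Shrinking $I$, we may assume it is finitely generated. Let $L$ be the submodule generated by $m$. Then $IL$ is a finitely generated submodule of $T$, so $JIL=0$ for some nonzero ideal $J$. Since $JI\ne0$, we get $m\in T$. ∎

**Lemma 2.** *A finitely generated $A$-module killed by a nonzero ideal $I$ is noetherian.*

*Proof.* It suffices to treat $Q=(A/I)\otimes V^{\otimes d}$. Choose $n\ge1$ with $I(k^n)\neq0$. Every nonzero ordinary ideal of a finite-dimensional exterior algebra contains the top exterior power. So $I$ contains the product $u$ of all generators $y_{ij}$ with $i,j\le n$.

For $c_1>\dots>c_r\ge0$, consider the monomial

$$w_c=\prod_{i=1}^r\ \prod_{j=i+\delta}^{i+\delta+c_i}y_{ij}.$$

The sequence $i+c_i$ is weakly decreasing. So lowering an index in one factor of $w_c$ gives either zero or, up to sign, another factor. Thus $w_c$ is a highest weight vector. Its weight is the partition indexed by $c$ in (F4), since the $i$-th inner product contributes the $i$-th diagonal hook.

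If $r\ge n$, then $i+c_i\ge r\ge n$ for all $i\le r$, so $u$ divides $w_c$ and $w_c\in I$. By (F4), every partition occurring in $A/I$ therefore has rank less than $n$. By (F2), every partition occurring in $Q$ has rank less than $n+d$.

Put $U=k^{n+d\,|\,n+d}$. By (F1) and (F3), a strictly ascending chain of submodules of $Q$ gives a strictly ascending chain of $A(U)$-submodules of $Q(U)$.

The algebra $A(U)$ is generated by finitely many elements, any two of which commute or anticommute. Their squares are central, and $A(U)$ is a finite module over the subalgebra that the squares generate. So $A(U)$ is left noetherian by Hilbert's basis theorem. The module $Q(U)$ is a quotient of $A(U)\otimes U^{\otimes d}$, so it is finitely generated, and the chain is finite. ∎

## 4. Cramer's rule

Adjoin a new basis vector: $V^+=ke_0\oplus V$. We regard $N=N(V)$ as a subspace of $N(V^+)$.

**Lemma 3.** *Let $N$ be an $A$-module and let $m_1,\dots,m_n\in N$. If*

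$$y_{01}m_1+\dots+y_{0n}m_n=0\quad\text{in }N(V^+),$$

*then every $m_i$ is torsion.*

*Proof.* Adding zero terms to the sum, we may assume that all the $m_i$ lie in $N(k^n)$. Fix $i$. For $j>2n$, apply the map $V^+\to V$ that fixes $V$ and sends $e_0$ to $e_j$. This gives

$$y_{j1}m_1+\dots+y_{jn}m_n=0.\tag{1}$$

Multiplying by the product of the $y_{jl}$ with $l\le n$ and $l\neq i$ kills every term but one. Hence

$$a_jm_i=0,\qquad\text{where } a_j=y_{j1}y_{j2}\cdots y_{jn}.$$

Thus $m_i$ is killed by the ordinary two-sided ideal $J=\sum_{j>2n}Aa_j$. It remains to replace $J$ by a $\mathrm{GL}$-stable ideal.

Let $X\in\mathfrak{gl}$. The Leibniz rule gives $X(J^{s+1})\subseteq J^s$. So if $J^sm=0$ and $b\in J^{s+1}$, then

$$b\,(Xm)=X(bm)-(Xb)\,m=0.$$

The elements of $N$ killed by some power of $J$ therefore form a $\mathfrak{gl}$-stable, hence $\mathrm{GL}$-stable, subspace. This subspace contains $m_i$. It also contains the element $m'$ obtained from $m_i$ by swapping $e_l$ and $e_{n+l}$ for $1\le l\le n$. So for some $s$,

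$$a\,m'=0,\qquad\text{where } a=a_{2n+1}a_{2n+2}\cdots a_{2n+s}.$$

Here $a\ne0$, because it is a product of distinct generators up to sign.

The element $m'$ involves only $e_{n+1},\dots,e_{2n}$, and $a$ involves none of these vectors. Given $g\in\mathrm{GL}$, let $f:V\to V$ be the linear map that sends $e_{n+l}$ to $e_l$ for $1\le l\le n$ and agrees with $g$ on all other basis vectors. Then

$$0=f_*(am')=(ga)\,m_i.$$

So the nonzero ideal $\sum_{g}A\,(ga)$ kills $m_i$. ∎

## 5. Proof of the Theorem

For a polynomial representation $N$, let $DN\subseteq N(V^+)$ be the subspace of weight one with respect to scaling $e_0$. It is a polynomial representation of $\mathrm{GL}$, and it is an $A$-module if $N$ is. The functor $D$ is exact and commutes with direct sums. Moreover,

$$DN\ne0\quad\text{if $N$ is nonzero and homogeneous of degree $n>0$.}\tag{2}$$

Indeed, for $|\lambda|=n$, the space $S_\lambda(V^+)$ contains a nonzero vector of weight one in each of $e_0,\dots,e_{n-1}$.

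We prove that $F=F^d$ is noetherian by induction on $d$. In a monomial of $DF$ the index $0$ occurs exactly once, either in a factor $y_{0i}$ or in one of the $d$ tensor positions. This gives a decomposition of $A$-modules

$$DF=\Big(\sum_{i\ge1}y_{0i}F\Big)\oplus G,\qquad G\cong (F^{d-1})^{\oplus d},$$

with $G=0$ when $d=0$. Thus $G$ is noetherian, trivially if $d=0$ and by induction otherwise. Let $\pi:DF\to G$ be the projection. It maps $D(F_n)$ into $G_{n-1}$.

Let $M\subseteq F$ be a submodule. We must show that $M$ is finitely generated.

**Case 1: $F/M$ is torsion-free.** The submodule $\pi(DM)$ of $G$ is finitely generated. Choose $t\ge0$ such that $\pi(D(M_{\le t}))$ contains a set of generators, and put $M'=AM_{\le t}$. Then

$$\pi(DM')=\pi(DM).\tag{3}$$

The module $M'$ is finitely generated, because $F_{\le t}$ has finite length. We show that $M_n=M'_n$ by induction on $n$. This is clear for $n\le t$.

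Let $n>t$ and $x\in D(M_n)$. By (3), there is $x'\in D(M'_n)$ with $\pi(x')=\pi(x)$. So we can write a finite sum

$$x-x'=\sum_i y_{0i}m_i,\qquad m_i\in F_{n-2}.$$

The left side vanishes in $(F/M)(V^+)$. Since $F/M$ is torsion-free, Lemma 3 shows that every $m_i$ lies in $M$. Hence $m_i\in M_{n-2}=M'_{n-2}$, and so $x\in D(M'_n)$.

We have shown that $D(M_n/M'_n)=0$, and (2) gives $M_n=M'_n$. Therefore $M=M'$ is finitely generated.

**Case 2: $M$ is arbitrary.** Let $\overline M/M$ be the torsion submodule of $F/M$. By Lemma 1, $F/\overline M$ is torsion-free, so $\overline M$ is finitely generated by Case 1. By Lemma 1 again, $I\overline M\subseteq M$ for some nonzero ideal $I$, which we may take to be finitely generated.

Now $I\overline M$ is finitely generated. The module $\overline M/I\overline M$ is noetherian by Lemma 2, so its submodule $M/I\overline M$ is finitely generated. Hence $M$ is finitely generated. ∎

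## 6. The symmetric algebras

The same proof gives [NSS1, Theorem 1.1]: *finitely generated modules over $\mathrm{Sym}(\mathrm{Sym}^2V)$ and $\mathrm{Sym}(\bigwedge^2V)$ are noetherian.* Only two points change.

- In Lemma 2, the rank bound for $A/I$ follows from theorems of Abeasis [Ab, Theorem 3.1] and Abeasis–Del Fra [AD, Theorem 3.1]. These say that an ideal containing a summand $S_\lambda(V)$ of $A$ contains every summand $S_\mu(V)$ with $\mu\supseteq\lambda$. Every partition of sufficiently large rank contains $\lambda$.
- In Lemma 3, apply the usual Cramer's rule to the equations (1) with $2n<j\le3n$. It shows that the nonzero element $h=\det(y_{jl})_{2n<j\le3n,\ 1\le l\le n}$ kills $m_i$. Take $J=Ah$ and $a=h^s$.
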